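\documentclass[aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\eop}{\eta_\mathrm{op}}
\newcommand{\Wop}{\dot{W}_\mathrm{op}}

\begin{document}
\title{Nonuniversal efficiency at globally maximized power, and the power cost of nonuniversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how far the efficiency at maximum power of a tightly coupled heat engine can depart from half the Carnot efficiency $\eta_C$ near equilibrium, and how much power must be given up. The known departure in a quantum dot engine requires a frozen load and leaves a power exponentially small in $1/\eta_C$. We attach to the same dot an autonomous governor with bounded transition rates, and maximize the power over both voltages (global optimization). Any linear coefficient strictly between $0$ and $1$ is then obtained with a power of the regular order $\eta_C^2$, and the efficiency $\eta_C-c\eta_C^2$ is obtained with a power of order $\eta_C^3$. No engine with bounded rates and energy exchanges can improve these orders. We also prove that the unbounded state space of the governor is essential. In finite networks with bounded energies and in noninteracting conductors, a linear coefficient $\alpha>0$ under any temperature-independent constraint forces the power to vanish with an exponent of at least $1/(1-\alpha)$, with equality under tight coupling.
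\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A heat engine that delivers power generally falls short of the Carnot efficiency $\eta_C=1-T_2/T_1$. Since the work of Curzon and Ahlborn~\cite{CA}, the efficiency at maximum power, $\eop$, has been the standard measure of this shortfall. Van den Broeck~\cite{VdB} showed within linear irreversible thermodynamics that the linear coefficient
\begin{equation}
\alpha=\lim_{\eta_C\to0}\eop/\eta_C
\end{equation}
is at most $\frac12$ when the load is optimized, and equals $\frac12$ when the heat and work fluxes are tightly coupled. This $\frac12$-universality was extended to second order for symmetric engines~\cite{ELV}, and confirmed for a quantum dot whose gate and bias voltages are both optimized (global optimization)~\cite{ELVdot}.

Several exceptions are known. Lee, Um, and Park~\cite{LUP} optimized only the gate voltage of the dot (local optimization) and found $\eop=\eta_C-c\eta_C^2+\cdots$, with $c$ set by the fixed bias. The maximum power $\Wop$ is then as small as $e^{-1/(c\eta_C)}$, and the effect disappears once the load is released. Uzdin and Kosloff~\cite{UK} obtained other coefficients from constraints that themselves depend on $\eta_C$. Nonlinear transport laws also change $\alpha$~\cite{WT,KI}, but there the law is postulated. Finally, a highly degenerate level brings $\eop$ close to $\eta_C$ under global optimization~\cite{AHMG,LMBD}. Liang \emph{et al.}~\cite{LMBD} showed that $\alpha=1$ if the degeneracy diverges before $\eta_C\to0$. The energy per jump diverges with it, and each fixed engine of that family still has $\alpha=\frac12$.

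In this paper, we construct a fixed, tightly coupled Markov engine, with bounded rates and bounded energy per jump, that breaks the $\frac12$-universality under global optimization. It consists of the quantum dot and a governor made of a few counters. Depending on its design, it has any $\alpha\in(0,1)$ with $\Wop\propto\eta_C^2$, or it has $\eop=\eta_C-c\eta_C^2+\cdots$ with $\Wop\propto\eta_C^3$. Both powers reach the order allowed by the power-efficiency trade-off~\cite{SST}.

We then show that simpler engines cannot do this. For finite networks with bounded energies and for noninteracting conductors, optimized under an arbitrary temperature-independent constraint, we prove
\begin{equation}
\alpha\le 1-\frac1\nu \qquad\text{when}\qquad \Wop=\eta_C^{\,\nu+o(1)}
\label{eq:law_intro}
\end{equation}
and $\alpha>0$, with equality under tight coupling. The results of Refs.~\cite{VdB} and~\cite{LUP} correspond to $\nu=2$ and $\nu=\infty$. A refined form shows that the exponentially small power of Ref.~\cite{LUP} is unavoidable in these classes.

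Section~\ref{sec:model} defines the engines, and Sec.~\ref{sec:global} carries out the global optimization. Section~\ref{sec:local} treats arbitrary constraints. We discuss the scope of the results in Sec.~\ref{sec:conclusion}, and leave the technical estimates to the Appendixes.

\section{Heat engine models}
\label{sec:model}

Throughout, the cold temperature is fixed and serves as the energy unit, $k_BT_2=1$, so that $1/T_1=1-\eta_C$. We take $\eta_C\le\frac12$, and write $a\simeq b$ when $a/b\to1$ as $\eta_C\to0$.

\subsection{Bare quantum dot}
\label{sec:dot}

We start from the model of Refs.~\cite{ELVdot,LUP}. A single level is coupled to a hot lead $R_1$ and a cold lead $R_2$, with chemical potentials $\mu_1$ and $\mu_2=\mu_1+\Delta\mu$. The level lies at an energy $E$ above $\mu_1$. With $f(z)=1/(1+e^z)$, electrons enter from the two leads at the rates $q=f(z_1)$ and $\epsilon=f(z_2)$, where
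\begin{equation}
z_1=(1-\eta_C)E\,,\qquad z_2=E-\Delta\mu\,.
\label{eq:z}
\end{equation}
They leave at the rates $1-q$ and $1-\epsilon$. An electron carried from $R_1$ to $R_2$ takes the heat $E$ from $R_1$, yields the work $\Delta\mu$, and produces the entropy
\begin{equation}
A=z_2-z_1=\eta_CE-\Delta\mu\,.
\end{equation}
The efficiency is $\eta=\Delta\mu/E$, and the engine regime is
\begin{equation}
E>0\,,\qquad 0<\Delta\mu<\eta_CE\,.
\label{eq:regime}
\end{equation}

The stationary occupation is $(q+\epsilon)/2$. By the mean value theorem, the particle flux is
\begin{equation}
J_0=\frac{q-\epsilon}{2}=G(\bar z)A\,,\qquad G(z)=\frac{1}{8\cosh^2(z/2)}\,,
\label{eq:J0}
\end{equation}
with $(1-\eta_C)E\le\bar z\le E$. In particular, $G(\bar z)\le e^{-E/2}$. The power is
\begin{equation}
\dot W_0=J_0\Delta\mu=E^2G(\bar z)\,\eta(\eta_C-\eta)\,.
\label{eq:W0}
\end{equation}

For $a>0$, the function $E^aG(E)$ has a unique maximizer $E_a>0$, and we write
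\begin{equation}
E_a\tanh\frac{E_a}{2}=a\,,\qquad \Theta_a=E_a^2G(E_a)=\frac{E_a^2-a^2}{8}\,.
\label{eq:Ea}
\end{equation}
For example, $\Theta_2\approx0.220$ and $\Theta_3\approx0.190$. The maximum of $E^2G(\bar z)$ over $E$ lies between $\Theta_2$ and $\Theta_2/(1-\eta_C)^2$. The largest power of the bare dot at a given efficiency is therefore
\begin{equation}
\dot W_\mathrm{best}(\eta)\simeq\Theta_2\,\eta(\eta_C-\eta)\,.
\label{eq:best}
\end{equation}
Its global optimum has $\alpha=\frac12$ and the power $\Theta_2\eta_C^2/4$.

\subsection{Quantum dot with a governor}
\label{sec:governor}

The governor is built from counters. A counter has $M\le\infty$ states $0,1,\dots,M-1$ of equal energy, and is tied to a junction that transmits electrons between the leads at one energy. Each transmitted electron moves the counter by one step, and a transmission that would take it out of its range is blocked. The governor is always in one of two branches.

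In the \emph{open} branch, its state is given by $k$ counters $n_1,\dots,n_k$, whose junctions transmit at the dot energy $E$. A transfer from $R_2$ to $R_1$ raises $n_i$ at the rate $\epsilon(1-q)$, and the reverse transfer lowers it at the rate $q(1-\epsilon)$. The ratio of these rates is $e^{-A}$.

In the \emph{closed} branch, its state is given by $l$ counters $m_1,\dots,m_l$, whose junctions transmit at the energy $\mu_1$. A transfer from $R_1$ to $R_2$ raises $m_j$ at the rate $f(\Delta\mu)/2$, and the reverse transfer lowers it at the rate $f(-\Delta\mu)/2$. The ratio is $e^{-\Delta\mu}$.

The branch can change only when all its counters are zero. The governor then closes at a rate $r$ or opens at the rate $1$, exchanging the energy difference $-\ln r$ between the branches with the cold reservoir. The dot has the rates of Sec.~\ref{sec:dot} while the governor is open, and is disconnected while it is closed.

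All transitions obey local detailed balance, and every escape rate is at most $k+l+r+2$. The numbers $k$, $l$, $r$, and $M$ are fixed properties of the device, like its tunneling rates. The control parameters are still $E$ and $\Delta\mu$.

The governor does not feel the occupation of the dot, and satisfies detailed balance with the weights $e^{-A\sum_in_i}$ and $re^{-\Delta\mu\sum_jm_j}$. These are summable throughout the regime~\eqref{eq:regime}, even for $M=\infty$. The probability of the open branch is
\begin{equation}
p=\left[1+r\frac{Z(\Delta\mu)^l}{Z(A)^k}\right]^{-1},\qquad Z(u)=\sum_{n=0}^{M-1}e^{-nu}\,.
\label{eq:p}
\end{equation}
The governor multiplies all four rates of the dot by a common factor, $0$ or $1$. Hence the product of its stationary distribution with that of the bare dot is stationary for the whole engine, and it is the only stationary distribution by irreducibility. The counters carry no net current, so that
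\begin{equation}
J=pJ_0\,,\qquad \dot Q_1=JE\,,\qquad \dot W=J\Delta\mu\,,
\label{eq:fluxes}
\end{equation}
where $\dot Q_1$ is the total heat current out of $R_1$. The engine is tightly coupled, and $\eta=\Delta\mu/E$ as before.

Comparing the sum in Eq.~\eqref{eq:p} with an integral, and using $1-e^{-v}\ge v/(1+v)$, we have
\begin{equation}
\frac{1}{u+1/M}\le Z(u)\le\frac{1+u}{u}\,.
\label{eq:Z}
\end{equation}
Thus $uZ(u)\to1$ whenever $u\to0$ and $Mu\to\infty$.

\section{Efficiency at maximum power: global optimization}
\label{sec:global}

We maximize $\dot W$ over the entire regime~\eqref{eq:regime}, and set $\theta=l/k$. The case of main interest is the single device with $M=\infty$. The derivations also hold in any joint limit with $M\eta_C^\theta\to\infty$, so that finite counters show the same behavior in the window $M^{-1/\theta}\ll\eta_C\ll1$.

We use one elementary fact. Suppose that continuous functions converge uniformly on compact sets to a limit with a positive maximum, attained at a single point. Suppose also that they have a common upper bound that is arbitrarily small outside suitable compact sets. Their global maximizers then eventually lie in one compact set, so the maximizers and the maxima converge to those of the limit.

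\subsection{Arbitrary linear coefficient}
\label{sec:alpha}

Take $l=k\ge1$, and use the variables $E>0$ and $s=\eta/\eta_C\in(0,1)$. Then $\Delta\mu=s\eta_CE$ and $A=(1-s)\eta_CE$. Equations~\eqref{eq:W0} and~\eqref{eq:p}--\eqref{eq:Z} give
\begin{equation}
\frac{\dot W}{\eta_C^2}\to E^2G(E)\,\Phi\,,\qquad \Phi=\frac{s(1-s)}{1+rt^k}\,,\qquad t=\frac{1-s}{s}\,,
\label{eq:Phi}
\end{equation}
uniformly on compact sets. Since $p\le1$, the required upper bound is $s(1-s)E^2e^{-E/2}$.

The first factor of the limit is largest at $E_2$. For the second, $s(1-s)=t/(1+t)^2$ yields
\begin{equation}
\frac{d\ln\Phi}{d\ln t}=\frac{1-t}{1+t}-\frac{krt^k}{1+rt^k}\,,
\end{equation}
which decreases strictly from $1$ to $-1-k$. Its unique zero is at $2s-1=k(1-p)$, where $p=1/(1+rt^k)$. Therefore $\eop\simeq\alpha\eta_C$, where $\alpha$ solves
\begin{equation}
r=\frac{2\alpha-1}{k+1-2\alpha}\left(\frac{\alpha}{1-\alpha}\right)^k,
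\label{eq:r}
\end{equation}
and the maximum power is
\begin{equation}
\Wop\simeq\left(1-\frac{|2\alpha-1|}{k}\right)\Theta_2\,\alpha(1-\alpha)\,\eta_C^2\,.
\label{eq:Walpha}
\end{equation}

The right-hand side of Eq.~\eqref{eq:r} increases from $0$ to $\infty$ on $\frac12<\alpha<1$, so every such $\alpha$ occurs for every $k$. If the dot conducts in the other branch instead, $p$ is replaced by $1-p$. This amounts to $s\to1-s$ and $r\to1/r$ in Eq.~\eqref{eq:Phi}, and gives every $\alpha\in(0,\frac12)$ with the same Eq.~\eqref{eq:Walpha}.

The simplest governor, $k=l=r=1$, is a random walker on a line. It gives $\eop\simeq\frac23\eta_C$.

\subsection{Unit linear coefficient}
\label{sec:unit}

Now take $l>k\ge2$, so that $\theta>1$, and use the variables $E$ and $y=A/\eta_C^\theta$. Their range exhausts the positive quadrant as $\eta_C\to0$, and $s=1-y\eta_C^{\theta-1}/E\to1$. Uniformly on compact sets,
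\begin{equation}
\frac{\dot W}{\eta_C^{1+\theta}}=sEG(\bar z)\,y\,p\;\to\;\frac{EG(E)\,y}{1+ry^k/E^l}\,.
\label{eq:Psi}
\end{equation}
Equation~\eqref{eq:Z} gives $Z(A)\le(1+E)/A$, and also $Z(\Delta\mu)\ge1/[\eta_C(1+E)]$ once $M\eta_C\ge1$. Hence
\begin{equation}
\frac{\dot W}{\eta_C^{1+\theta}}\le E(1+E)^{k+l}e^{-E/2}\,\frac{y}{1+ry^k}\,,
\end{equation}
which is the required upper bound because $k\ge2$.

With $y=vE^\theta$, the limit in Eq.~\eqref{eq:Psi} becomes the product of $E^{1+\theta}G(E)$ and $v/(1+rv^k)$. Its unique maximum is at $E=E_{1+\theta}$ and $rv^k=1/(k-1)$, where $p=1-1/k$. Since $\eta_C-\eta=A/E$, we arrive at
\begin{align}
\eop&=\eta_C-c\,\eta_C^\theta+o(\eta_C^\theta)\,,
\label{eq:eta_unit}\\
\Wop&\simeq\left(1-\frac1k\right)\Theta_{1+\theta}\,c\,\eta_C^{1+\theta}\,,
\label{eq:W_unit}
\end{align}
with
\begin{equation}
c=E_{1+\theta}^{\,\theta-1}\,[(k-1)r]^{-1/k}\,.
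\end{equation}
Every rational $\theta>1$ and every $c>0$ occur. For $k=2$ and $l=4$, in particular,
\begin{equation}
\eop=\eta_C-c\,\eta_C^2+o(\eta_C^2)\,,\qquad \Wop\simeq\tfrac12\Theta_3\,c\,\eta_C^3\,.
\label{eq:main}
\end{equation}

\subsection{Irreversible thermodynamics approach}

The argument of Ref.~\cite{VdB} assumes that the flux is linear in the forces $\eta_C$ and $\Delta\mu$. For $M=\infty$ and $l=k$, our flux near equilibrium is
\begin{equation}
J\simeq G(E)\,\frac{\Delta\mu^k}{\Delta\mu^k+rA^k}\,A\,.
\end{equation}
It is homogeneous of degree one in the forces, so the power keeps its usual order. It is not linear, however, and the optimal load need not be half the stalling load. The conductance $J/A$ stays bounded, whereas it diverges for the sublinear laws of Refs.~\cite{WT,KI}.

The reason is that the counters become unbiased random walks at equilibrium. Each spreads over a range inversely proportional to the force that drives it back to zero. The weight of the open branch thus depends on the \emph{ratio} of the forces, however small they are.

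\subsection{Practical gain and optimality}
\label{sec:gain}

For the bare dot at a fixed bias $\Delta\mu=1/c$, Ref.~\cite{LUP} found the efficiency in Eq.~\eqref{eq:main}. The optimal level lies at $E\simeq\Delta\mu/\eta_C$, where $\ln\Wop\simeq-1/(c\eta_C)$. The governed engine has the same efficiency through second order, with the load free and with a power of order $\eta_C^3$.

This order cannot be improved. The trade-off relation of Refs.~\cite{SST,VLV} reads
\begin{equation}
\dot W\le\bar\Theta\,\eta(\eta_C-\eta)\,,
\label{eq:SST}
\end{equation}
where $2\bar\Theta$ is the stationary jump rate weighted by the square of the heat drawn from $R_1$ in a jump (Appendix~\ref{app:SST} covers infinitely many states). If the escape rates and the energy exchanges per jump are bounded, so is $\bar\Theta$. Equations~\eqref{eq:Walpha} and~\eqref{eq:W_unit} then have the largest order compatible with their efficiencies.

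The prefactors are substantial as well. For $k=l=3$ and $\alpha=\frac23$, the efficiency is one third larger than at the global optimum of the bare dot, and $64/81$ of that power is retained as $\eta_C\to0$. At a fixed bias, the retained fraction tends to zero. Equation~\eqref{eq:main} amounts to about $43\%$ of $\dot W_\mathrm{best}(\eop)$. For $l=k$ or $l=k+1$, the limiting ratio $\Wop/\dot W_\mathrm{best}(\eop)$ tends to $1$ as $k$ grows.

\section{Local optimization with arbitrary constraints}
\label{sec:local}

We now ask what can be achieved by constraints alone. Let the controls $\lambda$ range over any set that does not depend on $\eta_C$. We assume that, for small $\eta_C$, the maximum power is attained and is positive and continuous in $\eta_C$. The efficiency $\eop$ may refer to any maximizer. We consider two classes of engines, without assuming tight coupling.

A \emph{network} is a Markov jump process on a connected graph with $N<\infty$ states of energies $U_i$. A jump along an edge $e$ from $i$ to $j$ draws the heat $Q_e$ from $R_1$ and delivers the work $W_e$. These data depend only on $\lambda$. The forward and backward rates are positive and differentiable in $\eta_C$, and obey local detailed balance,
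\begin{equation}
\ln(\omega_e/\omega_{-e})=\eta_CQ_e-W_e-(U_j-U_i)\,.
\label{eq:LDB}
\end{equation}
Let $b=\max_e|\partial\ln\omega_{\pm e}/\partial\eta_C|$ be the largest activation energy supplied by the hot reservoir. We require that, at the maximizers,
\begin{equation}
Nb\,(\eta_C-\eop)\to0\,.
\label{eq:H}
\end{equation}
This holds automatically when $N$ and $b$ are bounded, which is what we mean by a finite network with bounded energies. Tight coupling means that the work is $\eta$ times the heat on every cycle.

A \emph{conductor} is described by the Landauer formulas~\cite{BCSW}
\begin{equation}
(\dot Q_1,\dot W)=\int\tau(dE)\,(E,\Delta\mu)\,[f(z_1)-f(z_2)]\,,
\label{eq:Landauer}
\end{equation}
with $z_{1,2}$ as in Eq.~\eqref{eq:z}. The bias and the nonnegative measure $\tau$ are arbitrary functions of $\lambda$ alone. We require only that $\tau$ give every unit interval a weight of at most some constant $\tau_0$. This includes all transmission functions with a bounded number of channels, such as broadened levels. Tight coupling means that $\tau$ is concentrated at one energy. The bare dot is the case of weight $\frac12$, with no restriction on $E$.

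\subsection{Efficiency at maximum power}
\label{sec:law}

Let $\delta(\eta_C)$ be positive, continuous, and nondecreasing, with $\delta\le c_0\eta_C$ for some $c_0<1$. For a small fixed $\eta_0$, define
\begin{equation}
L(\eta_C)=-\ln\Wop\,,\qquad I(\eta_C)=\int_{\eta_C}^{\eta_0}\frac{dx}{\delta(x)}\,.
\end{equation}
For networks satisfying Eq.~\eqref{eq:H} and for all conductors, we prove below that
\begin{equation}
\eta_C-\eop\le[1+o(1)]\,\delta\quad\Longrightarrow\quad\liminf_{\eta_C\to0}\frac LI\ge1\,.
\label{eq:law1}
\end{equation}
Under tight coupling, $c_0=1$ is also allowed, and
\begin{equation}
\eta_C-\eop\simeq\delta\quad\Longrightarrow\quad L\simeq I\,.
\label{eq:law2}
\end{equation}

The choice $\delta=(1-\alpha)\eta_C$ shows that a linear coefficient $\alpha\in(0,1)$ forces
\begin{equation}
\Wop\le\eta_C^{\,1/(1-\alpha)+o(1)}\,.
\label{eq:exponent}
\end{equation}
Under tight coupling this is an equality, valid for $\alpha=0$ too. If $\alpha=1$, Eq.~\eqref{eq:law1} applies with $\delta=c_0\eta_C$ for every $c_0$, and the power vanishes faster than any power of $\eta_C$. This establishes Eq.~\eqref{eq:law_intro}. For a tightly coupled engine whose linear coefficient exists, \emph{the $\frac12$-universality holds if and only if $\Wop=\eta_C^{2+o(1)}$}.

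The choice $\delta=c\eta_C^\theta$ with $\theta>1$ shows that the efficiency in Eq.~\eqref{eq:eta_unit} forces
\begin{equation}
\Wop\le\exp\left[-\frac{1+o(1)}{c\,(\theta-1)\,\eta_C^{\theta-1}}\right].
\label{eq:flat}
\end{equation}
For $\theta=2$, the fixed-bias dot of Ref.~\cite{LUP} attains this bound. No other constraint, transmission function, or network satisfying Eq.~\eqref{eq:H} can improve even the constant in its exponent. The governed engine escapes Eqs.~\eqref{eq:exponent} and~\eqref{eq:flat} because it has many more than $1/(\eta_C-\eop)$ states.

\subsection{Irreversible thermodynamics approach}
\label{sec:identity}

The proof rests on an exact formula for the response of the power to the temperature. Consider a network with stationary probabilities $P_i$ and one-way fluxes $j_e=\omega_eP_i$ and $j_{-e}=\omega_{-e}P_j$. Following Refs.~\cite{VLV,YKDI}, we assign to each edge a current, a force, and a conductance,
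\begin{equation}
J_e=j_e-j_{-e}\,,\quad F_e=\ln\frac{j_e}{j_{-e}}\,,\quad g_e=\int_0^1j_e^{\,u}j_{-e}^{\,1-u}\,du\,,
\label{eq:g}
\end{equation}
so that $J_e=g_eF_e$ at any distance from equilibrium. We use the inner product $\langle X,Y\rangle=\sum_eg_eX_eY_e$.

Call an edge function of the form $\phi_j-\phi_i$ a gradient. Stationarity says that $F$ is orthogonal to all gradients. By Eq.~\eqref{eq:LDB}, $F$ differs from $\eta_CQ-W$ by a gradient. Denoting the projection orthogonal to the gradients by a hat, we obtain
\begin{equation}
F=\eta_C\hat Q-\hat W\,,\quad \dot Q_1=\langle\hat Q,F\rangle\,,\quad \dot W=\langle\hat W,F\rangle\,.
\label{eq:proj}
\end{equation}
The entropy production rate is
\begin{equation}
\dot S=\langle F,F\rangle=\xi\,\dot Q_1\,,\qquad \xi\equiv\eta_C-\eta\,.
\label{eq:S}
\end{equation}
If $\dot W>0$, then $F\ne0$ and $0<\xi<\eta_C$.

A conductor has the same structure, with one edge for each energy and no gradients to remove. There $Q=E$, $W=\Delta\mu$, and $F=z_2-z_1$. Sums become integrals over $\tau$, and
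\begin{equation}
g(E)=2\int_0^1G\big(uz_1+(1-u)z_2\big)\,du\,.
\label{eq:gE}
\end{equation}
The exponential decay of $g$ allows differentiation under these integrals.

Let $\partial$ be the derivative with respect to $\eta_C$ at fixed $\lambda$, and put $\kappa_e=\partial\ln g_e$. Then $\partial J_e=g_e(\partial F_e+\kappa_eF_e)$, and $\partial F$ differs from $Q$ by a gradient. Since $\partial J$ is conserved at each state, we may replace $W$ by $\hat W$ in $\partial\dot W=\sum_eW_e\,\partial J_e$. Thus
\begin{equation}
\partial\dot W=\langle\hat W,\hat Q\rangle+\langle\hat W,\kappa F\rangle\,.
\end{equation}
Let $w$ be the part of $\hat Q$ orthogonal to $F$. Equations~\eqref{eq:proj} and~\eqref{eq:S} give
\begin{equation}
\hat Q=\frac F\xi+w\,,\qquad \hat W=\frac{\eta F}{\xi}+\eta_Cw\,.
\end{equation}
Substituting these and using $\dot W=\eta\dot S/\xi$, we find the identity
\begin{equation}
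\partial\ln\dot W=\frac1\xi+\frac{\langle F,\kappa F\rangle}{\dot S}+\frac{\eta_C}{\dot W}\,\langle w,w+\kappa F\rangle\,.
\label{eq:identity}
\end{equation}

Define $K\ge0$ by $K^2=\langle\kappa F,\kappa F\rangle/\dot S$. The second term of Eq.~\eqref{eq:identity} is at most $K$ in magnitude, and completing the square gives $\langle w,w+\kappa F\rangle\ge-K^2\dot S/4$. Hence
\begin{equation}
\xi\,\partial\ln\dot W\ge1-K\xi-\frac{\eta_C}{4\eta}(K\xi)^2\,.
\label{eq:ineq}
\end{equation}
Under tight coupling, $\hat W=\eta\hat Q$. Then $w=0$, and
\begin{equation}
\left|\,\xi\,\partial\ln\dot W-1\right|\le K\xi\,.
\label{eq:tight}
\end{equation}

In Appendix~\ref{app:K} we show that $K\le2Nb$ for networks, and that in both classes
\begin{equation}
K\xi\le o(1)+4\xi\max(L,0)
\label{eq:Kxi}
\end{equation}
at the maximizers. By the envelope argument~\cite{MS}, $\partial\ln\dot W$ at a maximizer controls the slope of $\ln\Wop$, whatever the constraint may be. Integrating Eqs.~\eqref{eq:ineq} and~\eqref{eq:tight} then gives Eqs.~\eqref{eq:law1} and~\eqref{eq:law2}. This is done in Appendix~\ref{app:int}, without assuming that $\Wop$ is differentiable.

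\subsection{Linear coefficients of the bare quantum dot}

We can now list all linear coefficients of the bare dot. Its power is $\mathcal O(\eta_C^2)$ by Eq.~\eqref{eq:best}, so the equality in Eq.~\eqref{eq:exponent} excludes $\alpha<\frac12$. Fixing $E$ gives $\alpha=\frac12$, and fixing $\Delta\mu$ gives $\alpha=1$~\cite{LUP}.

For any real $n>0$, consider the constraint
\begin{equation}
\Delta\mu=E^{1+2/n}\,,\qquad 0\le E\le1\,.
\end{equation}
Here $E^2=\eta^n$, and Eq.~\eqref{eq:W0} becomes
\begin{equation}
\dot W_0=G(\bar z)\,s^{n+1}(1-s)\,\eta_C^{n+2}\,.
\end{equation}
In the engine regime $E<\eta_C^{n/2}$, so $G(\bar z)\to\frac18$ uniformly. Therefore $\alpha=(n+1)/(n+2)$ and $\nu=n+2$. The coefficients attainable under temperature-independent constraints thus form exactly the interval $[\frac12,1]$.

The values $(n+1)/(n+2)$ appear in Ref.~\cite{LUP} for a hypothetical nonlinear flux, with the remark that the dot itself yields only $0$, $\frac12$, and $1$. The dot in fact realizes all of them, while its flux $J_0\simeq A/8$ stays linear in the forces. The value $0$ found there, like the coefficients of Ref.~\cite{UK}, comes from a constraint that contains $\eta_C$.

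\section{Conclusions and discussion}
\label{sec:conclusion}

The $\frac12$-universality can fail in a fixed, tightly coupled engine without a frozen load, an exponentially small power, or diverging rates and energies. A quantum dot with a governor reaches every linear coefficient in $(0,1]$ other than the usual $\frac12$ under global optimization, with the largest order of power that the trade-off relation permits. In finite networks with bounded energies and in noninteracting conductors, the value $\frac12$ is instead one case of the relation $\alpha=1-1/\nu$, which becomes an upper bound on $\alpha$ without tight coupling.

This relation could be tested in gate-controlled devices such as that of Ref.~\cite{exp}. For a tightly coupled network, Eq.~\eqref{eq:tight} gives
\begin{equation}
\left|\frac{d\ln\Wop}{d\eta_C}-\frac{1}{\eta_C-\eop}\right|\le2Nb
\end{equation}
wherever the derivative exists. Near equilibrium, the tangent to the curve $\Wop(\eta_C)$ therefore meets the horizontal axis at about $\eop$, which can be read off without measuring a heat current.

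The construction has limitations. The governor is an idealized device that acts by throttling the dot. It moves the power maximum to a higher efficiency, but does not raise the power available at a given efficiency. Its counters also spread over more states as $\eta_C\to0$, so the stationary state takes longer to establish. We have not determined the least relaxation time or power fluctuation compatible with Eq.~\eqref{eq:main}. Whether Eq.~\eqref{eq:law1} extends to periodically driven engines is another open question.

\appendix

\section{Sensitivity of the conductances}
\label{app:K}

For a network we use the matrix-tree formula~\cite{Sch}, as is customary for response bounds~\cite{OGH}. It states that $P_i=\rho_i/\sum_j\rho_j$, where $\rho_i$ is a sum of products of $N-1$ rates, one product for each spanning tree directed toward $i$. Hence $|\partial\ln P_i|\le2(N-1)b$ and $|\partial\ln j_{\pm e}|\le2Nb$. By Eq.~\eqref{eq:g}, $\kappa_e$ is a weighted average of $\partial\ln j_e$ and $\partial\ln j_{-e}$. Therefore $K\le2Nb$, and Eq.~\eqref{eq:H} implies Eq.~\eqref{eq:Kxi}.

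For a conductor, Eq.~\eqref{eq:gE} and $|G'|\le G$ give $|\kappa(E)|\le|E|$, so that
\begin{equation}
K^2\dot S\le\int\tau(dE)\,E^2\,F\,[f(z_1)-f(z_2)]\,.
\label{eq:KE}
\end{equation}
We may take $\Delta\mu>0$, since reversing the signs of $E$ and $\Delta\mu$ leaves Eq.~\eqref{eq:Landauer} unchanged. Below, $C$ denotes constants that depend only on $\tau_0$.

Only energies above $E_r=\Delta\mu/\eta_C$ contribute positively to the power, and there $f(z_1)\le e^{-E/2}$. Thus
\begin{equation}
\dot W\le C\eta_CE_r\,e^{-E_r/2}\le e^{-E_r/4}
\end{equation}
for all sufficiently small $\eta_C$. At a maximizer, this gives $2\Delta\mu\le E_r\le4L$.

Put $B=4L+4\ln(\eta_C/\xi)$, so that $B\ge2\Delta\mu$. The energies $|E|<B$ contribute at most $B^2\dot S$ to Eq.~\eqref{eq:KE}. For $|E|\ge B$, we have $|F|\le|E|$. Moreover, $z_1$ and $z_2$ have the same sign and magnitudes of at least $|E|/2$, so $|f(z_1)-f(z_2)|\le e^{-|E|/2}$. These energies contribute at most
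\begin{equation}
\int_{|E|\ge B}\tau(dE)\,|E|^3e^{-|E|/2}\le Ce^{-B/4}=C\,\frac{\xi\dot W}{\eta_C}\le C\dot S\,.
\end{equation}
It follows that $K\le B+C$. Since $\xi\ln(\eta_C/\xi)\le\eta_C$, we obtain $K\xi\le4\xi L+C\eta_C$, which proves Eq.~\eqref{eq:Kxi}.

\section{Integration along the optimum}
\label{app:int}

Write $x=\eta_C$, and let $\lambda_x$ be the chosen maximizer. For every $x'$ we have $L(x')\le-\ln\dot W(\lambda_x,x')$, with equality at $x'=x$. The upper right and lower left Dini derivatives of $L$ therefore satisfy
\begin{equation}
D^+L(x)\le-\partial\ln\dot W(\lambda_x,x)\le D_-L(x)\,.
\label{eq:Dini}
\end{equation}
Recall that a continuous function is nonincreasing on an interval where $D^+\le0$, and nondecreasing on one where $D_-\ge0$.

As $x\to0$, we have $I\to\infty$ because $\delta\le x$. We also have
\begin{equation}
\delta(x)I(x)=\int_x^{\eta_0}\frac{\delta(x)}{\delta(x')}\,dx'\to0
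\label{eq:deltaI}
\end{equation}
by dominated convergence, since the integrand is at most $1$ and tends to zero.

To prove Eq.~\eqref{eq:law1}, fix $0<\gamma<1$ and let $h=L-(1-\gamma)I$. Wherever $h<0$, we have $\xi\max(L,0)\le[1+o(1)]\,\delta I$. By Eqs.~\eqref{eq:Kxi} and~\eqref{eq:deltaI}, $K\xi\to0$ along those points. The ratio $\eta_C/\eop$ is bounded because $c_0<1$, so Eq.~\eqref{eq:ineq} provides an $x_1>0$ such that
\begin{equation}
\partial\ln\dot W\ge\frac{1-\gamma}{\delta}\qquad\text{if }x\le x_1\text{ and }h(x)<0\,.
\end{equation}
Under tight coupling, Eq.~\eqref{eq:tight} gives the same conclusion for $c_0=1$. Since $I'=-1/\delta$, Eq.~\eqref{eq:Dini} yields $D^+h\le0$ at all these points.

Let $h_0=\min[0,h(x_1)]$, and suppose that $h(x)<h_0$ for some $x<x_1$. Let $x_2\le x_1$ be the first point to the right of $x$ at which $h=h_0$. On $[x,x_2)$ the function $h$ is negative and hence nonincreasing, which contradicts $h(x_2)>h(x)$. Thus $L\ge(1-\gamma)I+h_0$ on $(0,x_1]$. Dividing by $I$ and letting $x\to0$ and then $\gamma\to0$ proves Eq.~\eqref{eq:law1}.

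For Eq.~\eqref{eq:law2}, it remains to bound $L$ from above. We already know that $L>0$ for small $x$. Equations~\eqref{eq:tight} and~\eqref{eq:Kxi}, with $\xi\simeq\delta$, give
\begin{equation}
\partial\ln\dot W\le\frac{1+\gamma}{\delta}+4L
\end{equation}
on $(0,x_1]$ for every sufficiently small $x_1$. By Eq.~\eqref{eq:Dini}, the function $e^{4x}L-(1+\gamma)e^{4x_1}I$ has $D_-\ge0$ there, so it is bounded above by its value at $x_1$. Hence $\limsup L/I\le(1+\gamma)e^{4x_1}$. Letting $x_1\to0$ and $\gamma\to0$ completes the proof.

\section{Trade-off relation for infinitely many states}
\label{app:SST}

We recall the derivation of Eq.~\eqref{eq:SST} in a form that applies to a countable network in a stationary state, with bounded escape rates and bounded $Q_e$ and $W_e$. In this case $\sum_e|J_e|<\infty$.

Write $F_e=X_e+\phi_j-\phi_i$, with $X=\eta_CQ-W$. Truncating $\phi$ to a bounded interval multiplies each difference $\phi_j-\phi_i$ by a factor $t_e\in[0,1]$. Stationarity, applied to the truncated function, gives $\sum_et_eJ_eF_e=\sum_et_eJ_eX_e$. As the interval grows, each $t_e$ increases to $1$. Monotone convergence on the left and dominated convergence on the right show that Eq.~\eqref{eq:S} still holds.

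The Cauchy-Schwarz inequality and $g_e\le(j_e+j_{-e})/2$ now give $\dot Q_1^2\le\bar\Theta\dot S$, with $\bar\Theta=\frac12\sum_e(j_e+j_{-e})Q_e^2$. Hence $\dot Q_1\le\bar\Theta(\eta_C-\eta)$, and multiplying by $\eta$ gives Eq.~\eqref{eq:SST}.

\end{document}
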